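# Completeness of the Frölicher–Nijenhuis calculus for derivation based differential forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubois-Violette and Michor constructed the Frölicher–Nijenhuis calculus on four algebras of non-commutative differential forms. On the two largest ones, their description of a general graded derivation involves an infinite series of further operators. We prove that on the maximal algebra $\underline\Omega_{\rm Der}(A)$ all terms of order at least two vanish, for every countably generated semiprime algebra $A$. Under a mild condition on the center, the Frölicher–Nijenhuis calculus is then the whole Lie algebra of graded derivations. None of the three hypotheses can be omitted. We also settle the question for the full Chevalley algebra of such an $A$, for toric non-commutative manifolds, and for separable nuclear C\*-algebras with trivial center.

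**Table of contents**

1. Introduction
2. Preliminaries: graded derivations and insertion operators
3. Bimodule homomorphisms into countably generated algebras
4. Derivations on the differential graded algebras $\underline\Omega_{\rm Der}(A)$ and $C({\rm Der}(A),A)$
5. Examples and counterexamples
6. Toric non-commutative manifolds
7. Separable C\*-algebras

## 1. Introduction

The theorem of Frölicher and Nijenhuis [12] has two parts. Vector valued forms on a manifold act on differential forms by Lie derivations $\mathcal L_K$ and insertions $i_L$, and these span a graded Lie algebra. Moreover, every graded derivation is of the form $\mathcal L_K+i_L$. We call a calculus *complete* if it has the second property.

Let $A$ be a unital associative algebra over $\mathbb K=\mathbb R$ or $\mathbb C$. Derivation based geometry [7], [8] attaches to it the differential graded algebras
$$\Omega(A)\to\Omega_{\rm Der}(A)\subset\underline\Omega_{\rm Der}(A)\subset C({\rm Der}(A),A).$$
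These are the universal forms, their image among the Chevalley cochains, the cochains which are multilinear over the center $Z(A)$, and all cochains. The main theorem of Dubois-Violette and Michor [8, 8.1] establishes the first part of the Frölicher–Nijenhuis theorem for all four. The calculus is complete on $\Omega(A)$ by [2], and on $\Omega_{\rm Der}(A)$ by [8, 8.8]. Both proofs use that these algebras are generated by $A$ and $dA$.

For the other two algebras, [8, 6.2 and 6.3] gives only an expansion
$$D=\mathcal L_{K_0}+i_{K_1}+i_{K_2}+\cdots,$$
where $i_{K_p}$ contracts $p$ arguments at once. It is not decided there which terms occur, and the brackets are not extended to them. The higher terms resemble the operational tangent vectors of higher order on infinite dimensional manifolds [15, Section 28]. They are known to be absent for Lie algebroids and finitely generated projective Lie–Rinehart algebras [5], [22]. Such finiteness is rare in the non-commutative case. Already for the Weyl algebra, $\Omega_{\rm Der}(A)$ has countable dimension whereas $\underline\Omega^1_{\rm Der}(A)$ has uncountable dimension.

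Our main result is Theorem 4.1. **For every countably generated semiprime algebra, the expansion on $\underline\Omega_{\rm Der}(A)$ stops at $i_{K_1}$.** The calculus is therefore complete exactly when ${\rm Der}(A)$ is reflexive in the sense of [9]. We prove reflexivity whenever each nonzero element of $A$ is sent to a nonzero central element by some $Z(A)$-linear map. Within our class this covers all commutative and PI algebras, all algebras whose center is a field, all group algebras, and the enveloping algebras of semisimple and nilpotent Lie algebras. For $C({\rm Der}(A),A)$ we obtain a necessary and sufficient condition for the absence of higher terms.

One might expect completeness for all finitely generated prime algebras. This is false, by 5.2. The other two hypotheses are needed even for the vanishing of the higher terms, by 5.3 and 5.4.

We then turn to topological algebras and bounded derivations. The calculus is complete on all toric non-commutative manifolds. For a separable C\*-algebra with trivial center and the approximation property, it is complete if and only if the algebra is simple.

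The continuity arguments of Section 3 adapt the theory of slender modules: see Chase [3], Lady [16], the theorem of Łoś in [10, Chapter III], and, for prime and semiprime rings, El Bashir and Kepka [11]. Lemma 3.1 is also an algebraic relative of the stability lemma of Jewell and Sinclair [13]. Lemma 4.5 follows the pattern of Martindale's linear dependence arguments [17]. We prove the versions that we use.

## 2. Preliminaries: graded derivations and insertion operators

**2.1. Conventions.** Ideals are two-sided unless stated otherwise. The algebra $A$ is *semiprime* if $aAa=0$ implies $a=0$. Equivalently, it has no nonzero nilpotent one-sided ideal.

Write $Z=Z(A)$ and $\mathfrak g={\rm Der}(A)$, and let $R$ be $\mathbb K$ or $Z$. For an $R$-module $V$, let $C^p_R(\mathfrak g,V)$ be the space of skew $R$-multilinear maps $\mathfrak g^p\to V$. Put $C^p_R=C^p_R(\mathfrak g,A)$. With the shuffle product and the Chevalley differential,
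$$C_Z=\underline\Omega_{\rm Der}(A),\qquad C_{\mathbb K}=C({\rm Der}(A),A).$$
As in [8], there are two settings. Sections 3–5 are purely algebraic. In Sections 6 and 7 the spaces are convenient, and all linear and multilinear maps are bounded. The present section applies to both.

**2.2. Insertion operators.** We recall the operators of [8, 6.1]. For $p\ge1$, let ${\rm Ann}^p_R$ be the $Z$-module of those $A$-bimodule homomorphisms $\varphi:C^p_R\to A$ which vanish on $C^j_R\cdot C^{p-j}_R$ for $0<j<p$. Each such $\varphi$ defines a derivation of degree $-p$ by
$$(i_\varphi\omega)(X_1,\dots,X_l)=\varphi\bigl(\omega(\cdot,\dots,\cdot,X_1,\dots,X_l)\bigr).$$
Indeed, in the shuffle expansion of a product, $\varphi$ kills the terms in which both factors receive some of the $p$ free arguments. The remaining terms give the Leibniz rule.

It follows that each $L\in C^{k+1}_R(\mathfrak g,{\rm Ann}^1_R)$ defines a derivation of degree $k$ by
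$$(i_L\omega)(X_1,\dots,X_n)=\sum_{I,J}{\rm sign}(I,J)\,(i_{L(X_I)}\omega)(X_J),$$
where $(I,J)$ runs through the shuffles with $|I|=k+1$.

Evaluation embeds $\mathfrak g$ in ${\rm Ann}^1_R$, with left inverse $\varphi\mapsto\varphi\circ d$. For $K\in C^k_R(\mathfrak g,\mathfrak g)$ we thus recover the usual operators $i_K$ and $\mathcal L_K=[i_K,d]$. The calculus on $C_R$ is *complete* if every graded derivation is $\mathcal L_K+i_L$ with $K$ and $L$ both $\mathfrak g$-valued.

The module ${\rm Ann}^1_Z={\rm Hom}^A_A(C^1_Z,A)$ is the bidual $\mathfrak g^{**}$ of [9, Section 6]. One calls $\mathfrak g$ *reflexive* if $\mathfrak g^{**}=\mathfrak g$.

The next lemma is the part of [8, 6.2] that we need.

**2.3. Lemma.** *If ${\rm Ann}^p_R=0$ for all $p\ge2$, then each $D\in{\rm Der}_k(C_R)$ is uniquely of the form*
$$D=\mathcal L_K+i_L,\qquad K\in C^k_R(\mathfrak g,\mathfrak g),\quad L\in C^{k+1}_R(\mathfrak g,{\rm Ann}^1_R).$$
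*The calculus on $C_R$ is complete if and only if ${\rm Ann}^1_R=\mathfrak g$ and ${\rm Ann}^p_R=0$ for all $p\ge2$.*

*Proof.* Restriction to degrees $0$ and $1$ forces
$$K(X_1,\dots,X_k)(a)=(Da)(X_1,\dots,X_k),$$
$$L(X_0,\dots,X_k)(\alpha)=((D-\mathcal L_K)\alpha)(X_0,\dots,X_k).$$
These formulas define elements of the stated spaces, because a derivation vanishing on $A$ is a bimodule homomorphism. The derivation $D'=D-\mathcal L_K-i_L$ vanishes in degrees $0$ and $1$. If it vanishes in degrees less than $p$, then each map $\omega\mapsto(D'\omega)(X_1,\dots,X_{k+p})$ lies in ${\rm Ann}^p_R$. So $D'=0$ by induction.

The conditions in the last assertion are therefore sufficient. The derivations $i_\varphi$ show that they are necessary. ∎

**2.4. Consequences of completeness.** If the calculus is complete, the formulas of [8, 5.9] compute all commutators in ${\rm Der}(C_R)$. Since $[\mathcal L_K+i_L,d]=\mathcal L_L$, the Frölicher–Nijenhuis algebra is exactly the centralizer of $d$, and the complex $({\rm Der}(C_R),[d,\cdot])$ is acyclic.

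Moreover, the automorphism group of the differential graded algebra $C_R$ is then ${\rm Aut}(A)$. Indeed, automorphisms of $A$ extend to $C_R$. If an automorphism $\Phi$ of $C_R$ fixes $A$, the evaluations of $\Phi-{\rm Id}$ in degree $1$ are elements of ${\rm Ann}^1_R=\mathfrak g$ which vanish on $dA$, so they are zero. The induction in 2.3 now gives $\Phi={\rm Id}$.

## 3. Bimodule homomorphisms into countably generated algebras

In this section $A$ is semiprime and countably generated, hence of at most countable dimension.

**3.1.** Let $B$ be a $\mathbb K$-algebra. Call a left $B$-module $S$ *stationary* if, for every sequence $(b_n)$ in $B$, the decreasing chain $b_1\cdots b_nS$ is eventually constant. A stationary module has the following property, since otherwise one could choose a strictly decreasing chain:

(1) If $a\in B$ and $aS\ne0$, there is $a'\in aB$ such that $a'S\neq0$ and $a'bS\in\{0,a'S\}$ for all $b\in B$.

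**Lemma.** *Let $P=U_0\supset U_1\supset\cdots$ be left $B$-modules with $P=\varprojlim P/U_n$. Let $f$ be a homomorphism from $P$ to a $B$-module of at most countable dimension. Then $f(U_n)$ is eventually equal to a fixed module $S$, and $S$ is stationary.*

*Proof.* Given $(b_n)$, consider the decreasing chain $W_n=b_1\cdots b_nf(U_n)$. Let $N$ be the set of $n$ with $W_n\ne W_{n+1}$. For $n\in N$ choose $u_n\in U_n$ such that $w_n=b_1\cdots b_nf(u_n)\notin W_{n+1}$. Consider the linear map
$$\mathbb K^N\ni\lambda\longmapsto f\Bigl(\sum_{n\in N}\lambda_nb_1\cdots b_nu_n\Bigr).$$
If $m$ is the first index with $\lambda_m\ne0$, the part of the sum with $n>m$ lies in $b_1\cdots b_{m+1}U_{m+1}$. Thus the image of $\lambda$ lies in $\lambda_mw_m+W_{m+1}$, and the map is injective.

For infinite $N$ the dimension of $\mathbb K^N$ is uncountable, so $N$ is finite. The choice $b_n=1$ gives the first assertion, and arbitrary $b_n$ then give the second. ∎

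**3.2. Lemma.** *Let $S$ be an ideal of $A$ which is stationary as a left $A$-module. Then $S$ is finite dimensional, and $S=eA$ for a central idempotent $e$.*

*Proof.* For $0\ne a\in S$ we have $aS\supset aAa\ne0$. Choose $a'$ by 3.1.(1). If $s\in S$ and $a's\ne0$, then $a'sS\ne0$, so $a'sS=a'S$. Hence $a'S$ is a minimal right ideal contained in $aA$. Since $A$ is semiprime, Brauer's lemma shows that it is generated by an idempotent.

Suppose that $e_1,\dots,e_n\in S$ are orthogonal idempotents generating minimal right ideals, and let $e$ be their sum. If $(1-e)S\ne0$, this right ideal contains an idempotent $f$ with $fA$ minimal. We have $ef=0$. So $e_{n+1}=f(1-e)$ is an idempotent orthogonal to $e_1,\dots,e_n$, and $e_{n+1}A=fA$ because $e_{n+1}f=f$.

The chain $(1-e_1)\cdots(1-e_n)S$ decreases strictly, so the construction stops, with $(1-e)S=0$. The left ideal $S(1-e)$ then has square zero and vanishes. Thus $e$ is the unit of $S$, and it is central.

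The algebra $S=\bigoplus e_iA$ is a finite product of matrix algebras over division algebras of at most countable dimension. Every element $x$ of such a division algebra is algebraic over $\mathbb R$, since otherwise the elements $(x-\lambda)^{-1}$, $\lambda\in\mathbb R$, would be linearly independent. By the theorem of Frobenius, the division algebra is $\mathbb R$, $\mathbb C$ or $\mathbb H$. ∎

**3.3. Null sequences.** For the rest of the section assume:

$(*)$ Either $R=Z$, or $R=\mathbb K$ and $A$ has no nonzero finite dimensional ideal.

Let $p\ge1$. A sequence $(\omega_n)$ in $C^p_R$ is *null* if, for each $Y\in\mathfrak g^p$, we have $\omega_n(Y)=0$ for all large $n$.

**Proposition.** *If $\varphi:C^p_R\to A$ is a bimodule homomorphism and $(\omega_n)$ is null, then $\varphi(\omega_n)=0$ for all large $n$.*

*Proof.* Apply 3.1 to $B=A\otimes A^{\rm op}$ and $P=B^{\mathbb N}$. Let $U_n$ consist of the sequences vanishing below $n$, and put $f((r_n))=\varphi(\sum r_n\omega_n)$. The sum is finite at each point of $\mathfrak g^p$. By 3.2, for large $n$ the elements $\varphi(\omega_n)$ lie in one finite dimensional ideal $eA$, with $e$ a central idempotent. In the second case of $(*)$ this finishes the proof.

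Let $R=Z$. Derivations kill central idempotents, so $e\mathfrak g$ embeds in ${\rm End}(eA)$ and is finite dimensional. Since
$$e\omega_n(Y_1,\dots,Y_p)=\omega_n(eY_1,\dots,eY_p),$$
we have $e\omega_n=0$ for large $n$. Hence $\varphi(\omega_n)=\varphi(e\omega_n)=0$ for large $n$. ∎

We say that $\varphi$ is *finite on* a sub-bimodule $M\subset C^p_R$ if there is a finite set $F\subset\mathfrak g$ such that $\varphi$ kills every form in $M$ vanishing on $F^p$. There are two kinds of sub-bimodules on which this is automatic.

**3.4. Divisible ideals.** An ideal $J$ is *divisible* if $rJ\in\{0,J\}$ for each $r\in R$.

**Lemma.** *Every bimodule homomorphism $\varphi:C^p_R\to A$ is finite on $C^p_R(\mathfrak g,J)$, for each divisible ideal $J$.*

*Proof.* Let $J\ne0$. If $rJ=J$, then $r$ acts injectively on $J$: from $x=ry$ and $rx=0$ we get $xAx=yArx=0$. So the annihilator $\mathfrak p$ of $J$ in $R$ is prime, and $J$ is a vector space over the fraction field $\kappa$ of $R/\mathfrak p$.

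Choose $\mathcal B\subset\mathfrak g^p$ representing a basis of $\kappa\otimes_R\bigwedge_R^p\mathfrak g$. Restriction identifies $C^p_R(\mathfrak g,J)$ with $J^{\mathcal B}$. A sequence which eventually vanishes at each point of $\mathcal B$ is null.

Since $\mathfrak g$ embeds in $A^{\mathbb N}$, its cardinality is at most that of the continuum. So we may regard $\mathcal B$ as a subset of $[0,1]$. For each $t\in[0,1]$ there is an $n$ such that $\varphi$ kills all forms supported in
$$\{s\in\mathcal B:0<|s-t|<1/n\}.$$
Otherwise we would obtain a null sequence contradicting 3.3. Finitely many of the intervals $|s-t|<1/n$ cover $[0,1]$. A form vanishing at those of their centers which lie in $\mathcal B$ is a finite sum of forms supported in the punctured intervals. Hence $\varphi$ kills it. ∎

**3.5. Continuous one-forms.** Let $a_1,a_2,\dots$ span $A$, and put
$$U_m=\{X\in\mathfrak g:X(a_1)=\dots=X(a_m)=0\},\qquad M_m=\{\alpha\in C^1_R:\alpha|U_m=0\}.$$
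The $U_m$ are $Z$-submodules and $\mathfrak g=\varprojlim\mathfrak g/U_m$. Each $\mathfrak g/U_m$ embeds in $A^m$. So we can fix a sequence $\xi_1,\xi_2,\dots$ in $\mathfrak g$ which spans every $\mathfrak g/U_m$.

**Lemma.** *Every bimodule homomorphism $\varphi:C^1_R\to A$ is finite on each $M_m$.*

*Proof.* Otherwise there are $\alpha_n\in M_m$ vanishing on $\xi_1,\dots,\xi_n$ with $\varphi(\alpha_n)\ne0$. They form a null sequence, contrary to 3.3. ∎

These two kinds of forms detect every homomorphism.

**3.6. Lemma.** *Let $\varphi:C^p_R\to A$ be a nonzero bimodule homomorphism. There is a form $\omega$ with $\varphi(\omega)\ne0$ which has one of the following properties.*

(a) *Its values lie in a divisible ideal.*

(b) *Each one-form obtained by fixing $p-1$ of its arguments lies in some $M_m$.*

*Proof.* Let $I$ be the image of $\varphi$. For each nonzero ideal $J\subset I$ we have $\varphi(J\cdot C^p_R)=JI\supset J^2\ne0$. So some $J$-valued form is not killed by $\varphi$. If $I$ contains a nonzero divisible ideal, this gives (a).

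Otherwise choose an $I$-valued $\omega$ with $\varphi(\omega)\ne0$, and let $\alpha:\mathfrak g\to I$ be one of the one-forms in (b). By 3.1 with $B=R$, the module $S=\alpha(U_m)$ is stationary for large $m$. If $S\ne0$, then 3.1.(1) gives $z\in R$ with $zS\ne0$ and $rzS\in\{0,zS\}$ for all $r\in R$. Then $AzSA$ is a nonzero divisible ideal in $I$, a contradiction. Thus $\alpha\in M_m$. ∎

## 4. Derivations on the differential graded algebras $\underline\Omega_{\rm Der}(A)$ and $C({\rm Der}(A),A)$

**4.1. Theorem.** *Let $A$ be a countably generated semiprime algebra, with center $Z$ and $\mathfrak g={\rm Der}(A)$.*

(1) *Every graded derivation of degree $k$ of $\underline\Omega_{\rm Der}(A)$ is uniquely of the form*
$$\mathcal L_K+i_L,\qquad K\in C^k_Z(\mathfrak g,\mathfrak g),\quad L\in C^{k+1}_Z(\mathfrak g,\mathfrak g^{**}).$$
*In particular, the Frölicher–Nijenhuis calculus on $\underline\Omega_{\rm Der}(A)$ is complete if and only if $\mathfrak g$ is reflexive.*

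(2) *The module $\mathfrak g$ is reflexive, and so the calculus is complete, under the following condition:*

(Z) *For each $0\ne a\in A$ there is a $Z$-linear map $T:A\to A$ with $0\ne T(a)\in Z$.*

(3) *If $\dim\mathfrak g<\infty$, or if $A$ has no nonzero finite dimensional ideal, then every graded derivation of degree $k$ of $C(\mathfrak g,A)$ is uniquely of the form*
$$\mathcal L_K+i_L,\qquad K\in C^k_{\mathbb K}(\mathfrak g,\mathfrak g),\quad L\in C^{k+1}_{\mathbb K}(\mathfrak g,Z\otimes_{\mathbb K}\mathfrak g),$$
*where $i_{z\otimes X}=z\,i_X$. In all other cases $C(\mathfrak g,A)$ has nonzero derivations of every negative degree.*

We prove (1) in 4.3, (2) in 4.6, and (3) in 4.8. The first step is a Gaussian elimination which uses no division and respects a filtration. It replaces the dual bases available in the projective case.

**4.2. Lemma.** *Let $N_1\subset N_2\subset\cdots$ be sub-bimodules of $C^1_R$, let $X_1,\dots,X_n\in\mathfrak g$, and let $0\ne c\in A$. There is an operator*
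$$E\alpha=b\alpha-\sum_{i=1}^n\theta^i\cdot\alpha(X_i),\qquad b\in A,\quad\theta^i\in C^1_R,$$
*with $bc\ne0$, which maps each $N_m$ into the set of forms in $N_m$ vanishing on $X_1,\dots,X_n$.*

*Proof.* For $n=0$ take $b=1$. Suppose that $E$ and $b$ have been found for $X_1,\dots,X_{n-1}$. Let $N'_m$ consist of the forms in $N_m$ vanishing on these derivations. Consider the ideals
$$I=AbcA,\qquad I_m=\{\alpha(X_n):\alpha\in N'_m\}.$$

If $II_m=0$ for all $m$, choose $u\in bcA$ with $ubc\ne0$. Then $uE$ has the required properties.

Otherwise let $m$ be minimal with $II_m\ne0$. We have $II_mbc\ne0$, for otherwise $II_mI=0$ and $(II_m)^2=0$. So there are $x\in I$ and $\beta\in N'_m$ such that $\theta=x\beta$ and $u=\theta(X_n)$ satisfy $ubc\ne0$. Put
$$E'\alpha=u\,E\alpha-\theta\cdot(E\alpha)(X_n).$$
This operator has the stated shape, with $ub$ in place of $b$.

Let $\alpha\in N_l$, so that $E\alpha\in N'_l$. If $l\ge m$, both terms of $E'\alpha$ lie in $N'_l$. If $l<m$, the second term has values in $II_l=0$. In both cases $E'\alpha\in N'_l$, and $(E'\alpha)(X_n)=0$ by construction. ∎

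**4.3. Proposition.** *Under assumption $(*)$ of 3.3 we have ${\rm Ann}^p_R=0$ for all $p\ge2$.*

*Proof.* Suppose that $0\ne\varphi\in{\rm Ann}^p_R$. Choose $\omega$ by 3.6 and put $c=\varphi(\omega)$. To an operator $E$ as in 4.2 we associate the form
$$\omega_E=p\,b\,\omega-\sum_i\theta^i\cdot i_{X_i}\omega .$$
Since $\varphi$ kills products of forms of positive degree,
$$\varphi(\omega_E)=p\,bc\ne0.\tag{1}$$
Given $Y_1,\dots,Y_p\in\mathfrak g$, write $\alpha_j=\omega(Y_1,\dots,Y_{j-1},\cdot,Y_{j+1},\dots,Y_p)$. The shuffle formula gives $(\theta\cdot i_X\omega)(Y_1,\dots,Y_p)=\sum_j\theta(Y_j)\alpha_j(X)$. Therefore
$$\omega_E(Y_1,\dots,Y_p)=\sum_{j=1}^p(E\alpha_j)(Y_j).\tag{2}$$

In case 3.6.(a), $\omega$ has values in a divisible ideal $J$, and so does every $\omega_E$. Let $F=\{X_1,\dots,X_n\}$ be the finite set provided by 3.4. Apply 4.2 with all $N_m=C^1_R$. By (2), $\omega_E$ vanishes on $F^p$. So $\varphi(\omega_E)=0$, contrary to (1).

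In case 3.6.(b), apply 4.2 with $N_m=M_m$ to $\xi_1,\dots,\xi_n$, and call the resulting operator $E_n$. Fix $Y_1,\dots,Y_p$, and choose $m$ such that all $\alpha_j$ lie in $M_m$. Then $E_n\alpha_j$ vanishes on $U_m+{\rm span}(\xi_1,\dots,\xi_n)$, which contains $Y_j$ for large $n$. By (2) the sequence $(\omega_{E_n})$ is null. Now (1) contradicts 3.3. ∎

Together with 2.3, this proves 4.1.(1).

**4.4. Stable ideals.** In 4.4–4.6 we take $R=Z$ and assume (Z). Call an ideal *stable* if every $Z$-linear map $A\to A$ preserves it. By (Z), each nonzero stable ideal contains a nonzero central element.

For a stable ideal $J$ put
$$J'=\{a\in A:(J\cap Z)a=0\}.$$
This is again a stable ideal. A central element of $J\cap J'$ has square zero, hence is zero. Since $J\cap J'$ is stable, we conclude that
$$J\cap J'=0.\tag{1}$$

**Lemma.** *If $J$ is stable and $0\ne c\in A$, there is $z\in Z$ with $zc\ne0$ such that $z\in J$ or $zJ=0$.*

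*Proof.* If $c\notin J'$, take a suitable $z\in J\cap Z$. If $c\in J'$, then $c\notin J''$ by (1) applied to $J'$. So $zc\ne0$ for some $z\in J'\cap Z$, and $zJ\subset J\cap J'=0$. ∎

**4.5. Lemma.** *Let $M\subset C^1_Z$ be a sub-bimodule with $T\circ M\subset M$ for every $Z$-linear $T:A\to A$. Let $\psi:M\to A$ be a bimodule homomorphism which is finite on $M$, and let $0\ne c\in A$. Then there are $z\in Z$ and $Y\in\mathfrak g$ such that $zc\ne0$ and*
$$z\psi(\alpha)=\alpha(Y)\qquad\text{for all }\alpha\in M.$$

*Proof.* Suppose that $\psi$ kills the forms vanishing on $X_1,\dots,X_n$. We use induction on $n$. For $n=0$ take $z=1$ and $Y=0$.

Let $M'$ consist of the forms in $M$ vanishing on $X_1,\dots,X_{n-1}$. The ideal $J=\{\alpha(X_n):\alpha\in M'\}$ is stable. On $M'$ we have $\psi(\alpha)=f(\alpha(X_n))$ for a bimodule homomorphism $f:J\to A$.

Choose $z$ by 4.4. Put $w=f(z)$ if $z\in J$, and $w=0$ otherwise. Then $w$ is central, and $zf(x)=f(zx)=wx$ for all $x\in J$. So $\alpha\mapsto z\psi(\alpha)-\alpha(wX_n)$ vanishes on $M'$. The induction hypothesis, applied to this homomorphism and to $zc$, gives the result. ∎

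**4.6. Proof of 4.1.(2).** By 2.2 it suffices to show that an element $\varphi\in\mathfrak g^{**}$ with $\varphi\circ d=0$ is zero. If it is not, choose a one-form $\omega$ by 3.6 and put $c=\varphi(\omega)\ne0$.

Suppose that $\omega\in M_m$. By 3.5 and 4.5 there are $z$ and $Y$ with $zc\ne0$ and $z\varphi(\alpha)=\alpha(Y)$ on $M_m$. Taking $\alpha=da_1,\dots,da_m$ shows that $Y\in U_m$. Hence $zc=\omega(Y)=0$, a contradiction.

Suppose that $\omega$ has values in a divisible ideal $J$. Replace $J$ by the sum of its images under all $Z$-linear maps $A\to A$. This is a stable ideal, and it is still divisible. By 3.4 and 4.5 there are $z$ and $Y$ with $zc\ne0$ and $z\varphi(\alpha)=\alpha(Y)$ on $C^1_Z(\mathfrak g,J)$.

For $w\in J\cap Z$, the forms $\alpha=w\,da$ show that $wY=0$. Hence $w\,\omega(Y)=\omega(wY)=0$. Therefore $zc=\omega(Y)\in J\cap J'=0$, again a contradiction. ∎

**4.7. Lemma.** *Let $V$ be an infinite dimensional vector space over a field $\kappa$ of characteristic zero, and let $p\ge2$. Some skew $p$-form $V^p\to\kappa$ is not a finite sum of products of forms of positive degree.*

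*Proof.* This is a standard parameter count. For fixed $r$, the sums of $r$ such products on $\kappa^n$ lie in the image of a polynomial map in $O(n^{p-1})$ variables. For large $n$ there are fewer than $\binom np$ variables, so the image lies in a proper hypersurface. Thus some form $\omega_r$ on a finite dimensional space $V_r$ is not a sum of $r$ products. Embed $\bigoplus_rV_r$ in $V$, and take a form which restricts to $\omega_r$ on each $V_r$. ∎

**4.8. Proof of 4.1.(3).** Let $R=\mathbb K$. If $\dim\mathfrak g<\infty$, then $C_{\mathbb K}=A\otimes\bigwedge\mathfrak g^*$ is generated in degrees $0$ and $1$. If $A$ has no nonzero finite dimensional ideal, then 4.3 applies, and so does 3.4 with $J=A$. In both cases ${\rm Ann}^p_{\mathbb K}=0$ for $p\ge2$, and each $\varphi\in{\rm Ann}^1_{\mathbb K}$ is finite on $C^1_{\mathbb K}$.

So $\varphi$ factors through evaluation at finitely many linearly independent derivations $X_1,\dots,X_n$. This evaluation map $C^1_{\mathbb K}\to A^n$ is onto. Hence $\varphi(\alpha)=\sum z_i\alpha(X_i)$ with unique $z_i\in Z$. This identifies ${\rm Ann}^1_{\mathbb K}$ with $Z\otimes\mathfrak g$, and 2.3 gives the first assertion.

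In the remaining case $\dim\mathfrak g=\infty$, and by 3.2 there is a central idempotent $e\ne0$ with $\dim eA<\infty$. Then $eC^p_{\mathbb K}=eA\otimes(\bigwedge^p\mathfrak g)^*$. For $p\ge2$, Lemma 4.7 gives a nonzero functional $\lambda$ on $(\bigwedge^p\mathfrak g)^*$ which kills all products. The map $\omega\mapsto({\rm Id}\otimes\lambda)(e\omega)$ is a nonzero element of ${\rm Ann}^p_{\mathbb K}$, and it yields a derivation of degree $-p$. In degree $-1$ we have the operators $i_X$. ∎

## 5. Examples and counterexamples

**5.1. Corollary.** *The calculus on $\underline\Omega_{\rm Der}(A)$ is complete for the following countably generated semiprime algebras:*

(1) *commutative algebras, PI algebras, and enveloping algebras of finite dimensional nilpotent Lie algebras;*

(2) *algebras which are projective over their center, in particular simple algebras, free algebras, and enveloping algebras of complex semisimple Lie algebras;*

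(3) *the group algebras $\mathbb KG$ of all countable groups.*

*Proof.* We check (Z).

In (1), every nonzero ideal meets the center nontrivially. This is Rowen's theorem [19] for semiprime PI algebras. For the enveloping algebras it follows from Engel's theorem, applied to the adjoint action. So we can take $T$ of the form $x\mapsto\sum u_ixv_i$.

In (2), the $Z$-linear maps $A\to Z$ separate points. The enveloping algebra of a complex semisimple Lie algebra is free over its center by Kostant's theorem [14].

In (3), the algebra is semiprime because $x^*x\ne0$ for $x\ne0$. Let $\Delta$ be the subgroup of elements with finite conjugacy class, so that $Z\subset\mathbb K\Delta$. Let $T_0$ be the coordinate projection onto $\mathbb K\Delta$, followed by averaging over conjugacy classes. Then $T_0:A\to Z$ is $Z$-linear and preserves the coefficient of $1$. If $g$ is in the support of $a$, take $T(x)=T_0(g^{-1}x)$. ∎

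**5.2. A finitely generated prime algebra whose calculus is not complete.** Consider $\mathbb N\times\mathbb N$ matrices over $\mathbb K[s,t,t^{-1}]$. Let $u$ be the unilateral shift and $v$ its transpose, so that $vu=1$ and $e=1-uv$ is the first diagonal matrix unit. Let $I$ consist of the matrices with finitely many nonzero entries. The algebra generated by
$$u,\quad v,\quad t,\quad se,\quad t^{-1}e$$
is $A=I+\mathbb K[t]\langle u,v\rangle$, where the second summand denotes the subalgebra generated by $t,u,v$.

This algebra is prime, since $xIy\ne0$ for nonzero $x,y\in A$. A central element is a scalar matrix, and its distant diagonal entries lie in $\mathbb K[t]$. So $Z=\mathbb K[t]$. From $A/I=\mathbb K[t,u,u^{-1}]$ we get $\bigcap_nt^nA=I$.

Since ${\rm ad}(e)=t^n{\rm ad}(t^{-n}e)$ for all $n$, every $\alpha\in C^1_Z$ satisfies $\alpha({\rm ad}(e))\in I$. Hence
$$\varphi(\alpha)=\alpha({\rm ad}(se))-s\,\alpha({\rm ad}(e))$$
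lies in $A$. This defines an element $\varphi\in\mathfrak g^{**}$ with $\varphi\circ d=0$. Entrywise differentiation $\partial_s$ is a $Z$-linear map $A\to A$, and
$$\varphi(\partial_s\circ du)=[e,u]=-ue\ne0 .$$
So $\mathfrak g$ is not reflexive. Thus (Z) cannot be omitted from 4.1.(2), and $\mathfrak g^{**}$ cannot be replaced by $\mathfrak g$ in 4.1.(1).

**5.3. Semiprimeness is needed.** Let $A=\mathbb K\oplus V$ with $V^2=0$ and $\dim V=n\ge2$. Condition (Z) holds, since $A$ is commutative. Here $\mathfrak g={\rm End}(V)$ and $V\mathfrak g=0$. So $C^p_Z={\rm Hom}_{\mathbb K}(\bigwedge^p\mathfrak g,V)$ for $p\ge1$, and all products of forms of positive degree vanish. Every linear map $C^p_Z\to V$ lies in ${\rm Ann}^p_Z$, which is therefore nonzero for $2\le p\le n^2$.

**5.4. Countability is needed.** The field $A=\mathbb K(t_1,t_2,\dots)$ is semiprime and satisfies (Z). Its dimension is that of the continuum. The space $\mathfrak g$ is infinite dimensional over $Z=A$. By 4.7, ${\rm Ann}^p_Z\ne0$ for every $p\ge2$.

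## 6. Toric non-commutative manifolds

From now on all maps are bounded, and $\mathfrak g$ carries the convenient structure induced from $L(A,A)$. In this section Fourier series take the place of Section 3.

**6.1. Theorem.** *Let $A$ be a complex Fréchet $*$-algebra in which $x^*x\ne0$ for $x\ne0$. Let a compact abelian Lie group $G$ act smoothly on $A$ by $*$-automorphisms, with fixed point algebra $Z$. Suppose that finitely many eigenvectors $a_1,\dots,a_m$ generate a dense subalgebra. Then the calculus on $\underline\Omega_{\rm Der}(A)$ is complete.*

*Proof.* The condition on the involution makes $A$ semiprime. Conjugation gives a smooth map $G\to L(\mathfrak g,\mathfrak g)$ whose values are $Z$-linear. Its Fourier coefficients are the projections $P_\chi$ onto the eigenspaces, and they decrease rapidly. So a sequence of finite sums $P$ of the $P_\chi$ converges to ${\rm Id}$ in the sense of Mackey.

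Call an operator on $\mathfrak g$ *elementary* if it is a finite sum $\sum\theta^i(\cdot)X_i$ with $X_i\in\mathfrak g$ and $Z$-valued $\theta^i\in C^1_Z$. We claim:

(1) For each $P$ and each $0\ne c\in A$ there is $z\in Z$ such that $zc\ne0$ and $zP$ is elementary.

The elements annihilated by all $z$ with $zP$ elementary form a closed $G$-invariant ideal. If this ideal is nonzero, it contains an eigenvector $x\ne0$, and hence $0\ne x^*x\in Z$. So we may assume $c\in Z$. Treating the summands of $P$ successively, we may also assume $P=P_\chi$.

Put $N_j=\{X\in P\mathfrak g:X(a_1)=\dots=X(a_j)=0\}$. We construct by induction an element $z\in Z$ with $zc\ne0$ and an operator $W:\mathfrak g\to N_j$ such that $zP-W$ is elementary. For $j=0$ take $z=1$ and $W=P$.

Suppose that $z$ and $W$ are given for $j-1$. If $zcX(a_j)=0$ for all $X\in N_{j-1}$, replace $(z,W)$ by $(z^2c,\,zcW)$. This is allowed because $(zc)^2\ne0$.

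Otherwise choose $X\in N_{j-1}$ such that $x=X(a_j)$ satisfies $zcx\ne0$. Then $zc\,xx^*\ne0$. The elements $x$ and $W(Y)(a_j)$ lie in the same eigenspace of $A$, so $xx^*$ and $x^*W(Y)(a_j)$ are central. Replace $z$ by $xx^*z$, and $W$ by
$$Y\longmapsto xx^*\,W(Y)-\bigl(x^*W(Y)(a_j)\bigr)X .$$
This operator has values in $N_j$. Since $N_m=0$, claim (1) follows.

Now let $\varphi\in{\rm Ann}^p_Z$ with $p\ge2$. If $zP$ is elementary, then $z^pP^*\omega=(zP)^*\omega$ is a sum of products of one-forms. So $z^p\varphi(P^*\omega)=0$, and $z\varphi(P^*\omega)=0$ by semiprimeness. By (1), $\varphi(P^*\omega)=0$. Letting $P\to{\rm Id}$ gives $\varphi=0$.

Finally let $\varphi\in{\rm Ann}^1_Z$, and define $Y_P\in\mathfrak g$ by $Y_P(a)=\varphi(P^*da)$. If $zP=\sum\theta^i(\cdot)X_i$ is elementary, the elements $\varphi(\theta^i)$ are central, and
$$z\varphi(P^*\alpha)=\alpha\Bigl(\sum\varphi(\theta^i)X_i\Bigr).$$
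Taking $\alpha=da$ identifies the argument on the right with $zY_P$. So (1) gives $\varphi(P^*\alpha)=\alpha(Y_P)$. In the limit, $\varphi(\alpha)=\alpha(\varphi\circ d)$. Now apply 2.3. ∎

**6.2. Corollary.** *Let a torus $T$ act smoothly and effectively on a compact connected manifold $M$. For every real skew form $\theta$ on the character lattice of $T$, the calculus on $\underline\Omega_{\rm Der}(C^\infty(M_\theta))$ is complete.*

Here $C^\infty(M_\theta)$ is the deformation of [4]. It is the space $C^\infty(M,\mathbb C)$ with the product $a*b=e^{\pi i\theta(\chi,\psi)}ab$ for eigenfunctions of weights $\chi,\psi$. This includes all smooth non-commutative tori, with no arithmetic condition on $\theta$.

*Proof.* For an invariant volume density we have $\int\bar x*x=\int|x|^2$. This gives the condition on the involution.

The free orbits are dense, and for each free orbit and each weight some eigenfunction of that weight is nonzero on the orbit. Hence the center is the closed span of the eigenspaces whose weights lie in
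$$\Gamma=\{\chi:\theta(\chi,\psi)\in\mathbb Z\text{ for all }\psi\}.$$
This is the fixed point algebra of the annihilator $G\subset T$ of $\Gamma$.

By the Mostow–Palais theorem, $M$ embeds equivariantly in a finite dimensional unitary representation. The weight coordinates and their conjugates generate a dense subalgebra. So 6.1 applies. ∎

## 7. Separable C\*-algebras

**7.1. Theorem.** *Let $A$ be a separable unital C\*-algebra with center $\mathbb C$, so that $\underline\Omega_{\rm Der}(A)=C({\rm Der}(A),A)$.*

(1) *The module ${\rm Der}(A)$ is reflexive in the sense of 2.2 if and only if $A$ is simple.*

(2) *Suppose that $A$ has the approximation property as a Banach space, for instance that it is nuclear. Then the calculus is complete if and only if $A$ is simple.*

The positive half rests on the following description of bimodule homomorphisms.

**7.2. Proposition.** *Let $A$ be a simple separable unital C\*-algebra of infinite dimension, and let $E$ be a separable Banach space. Every bounded bimodule homomorphism $\varphi:L(E,A)\to A$ is evaluation at a point of $E$.*

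*Proof.* We first show:

(1) If $h_n\in A$ are pairwise orthogonal positive contractions, and $(\omega_n)$ is a bounded sequence in $L(E,A)$ tending to $0$ pointwise in norm, then $\|h_n^2\varphi(\omega_n)h_n^2\|\to0$.

For $N\subset\mathbb N$, the series $\omega_N=\sum_{n\in N}h_n\omega_nh_n$ converges pointwise to an element of $L(E,A)$, by orthogonality. The form $h_n\omega_Nh_n$ equals $h_n^2\omega_nh_n^2$ for $n\in N$, and is zero otherwise. So if $n$ belongs to exactly one of $N$ and $N'$, then
$$\|\varphi(\omega_N)-\varphi(\omega_{N'})\|\ge\|h_n^2\varphi(\omega_n)h_n^2\|.$$
If (1) failed, $A$ would contain an uncountable uniformly separated set. This proves (1).

Since $\dim A=\infty$, there are pairwise orthogonal positive elements $k_n$ of norm one. The map $\varphi$ sends scalar valued forms to the center, so it restricts to a functional on $E'$. By (1) with $h_n=k_n$, this functional is weak\* sequentially continuous. As $E$ is separable, the Krein–Šmulian theorem shows that it is evaluation at a point of $E$. After subtracting this evaluation, we may assume that $\varphi$ kills all scalar valued forms.

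Suppose that $\varphi\ne0$. Its image is an ideal, so $\varphi(\omega)=1$ for some $\omega$. Choose a dense sequence $(a_j)$ in $A$ and pure states $f_n$ with $f_n(k_n)=1$.

By the excision theorem [1, Proposition 2.2], for each pure state $f$ there is a net of positive contractions $x$ with $f(x)=1$ and $\|xax-f(a)x^2\|\to0$ for all $a\in A$. Since $f_n$ vanishes on $k_n(a_j-f_n(a_j))k_n$, we can choose positive contractions $x_n$ with $f_n(x_n)=1$ and
$$\|x_nk_n(a_j-f_n(a_j))k_nx_n\|<1/n\qquad(j\le n).$$
The elements $h_n=k_nx_n^2k_n$ are pairwise orthogonal positive contractions. They have norm one because $f_n(h_n)=1$. Moreover $h_n(a-f_n(a))h_n\to0$ for every $a\in A$.

Thus $\omega_n=h_n(\omega-f_n\circ\omega)h_n$ is a bounded sequence tending to $0$ pointwise. But $\varphi(\omega_n)=h_n^2$, which contradicts (1). ∎

**7.3. Proof of 7.1 for simple $A$.** For a matrix algebra both assertions follow from 4.1, so let $\dim A=\infty$. By Sakai's theorem [21], all derivations of a simple unital C\*-algebra are inner. Hence $\mathfrak g\cong A/\mathbb C$ is separable, and 7.2 gives $\mathfrak g^{**}=\mathfrak g$.

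For $p\ge2$, let $E$ be the space of skew tensors in the $p$-th completed projective tensor power of $\mathfrak g$. Then $C^p_Z=L(E,A)$. By 7.2, an element of ${\rm Ann}^p_Z$ is evaluation at a tensor $\tau\in E$. Since it kills products of scalar one-forms, $\tau$ is annihilated by all $f_1\otimes\dots\otimes f_p$ with $f_i\in\mathfrak g'$.

If $A$ has the approximation property, so does $\mathfrak g$. Then $\mathfrak g\,\hat\otimes\,F\to L(\mathfrak g',F)$ is injective for every Banach space $F$ [20, Chapter 4]. By induction on the number of factors, $\tau=0$. So the calculus is complete by 2.3. ∎

**7.4. Proof of 7.1 for non-simple $A$.** We show that $\mathfrak g^{**}\ne\mathfrak g$, which by 2.3 also excludes completeness. The standard facts on C\*-algebras used here are in [18].

The primitive ideal space is compact and has at least two points. By the Dauns–Hofmann theorem its continuous functions form the center, so it is not Hausdorff. Choose distinct primitive ideals $P,Q$ without disjoint neighborhoods, labelled so that $Q\not\subset P$. We claim that
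$$\|{\rm ad}(g)\|\ge\|g+P\|\qquad\text{for }0\le g\in Q.\tag{1}$$

Put $\lambda=\|g+P\|$ and let $\delta>0$. Take continuous functions $u,v$ supported within distance $\delta$ of $\lambda$ and of $0$, respectively, with $u(\lambda)=v(0)=1$. Then $u(g)\notin P$ and $v(g)\notin Q$. By the choice of $P$ and $Q$, some primitive ideal contains neither element. It is prime, so $x=u(g)av(g)\ne0$ for some $a$. We have $\|gx-\lambda x\|\le\delta\|x\|$ and $\|xg\|\le\delta\|x\|$. So $\|{\rm ad}(g)\|\ge\lambda-2\delta$, which proves (1).

Let $(a_j)$ be dense in $A$. The ideal $Q$ has an increasing quasicentral approximate unit $(e_n)$, and we may arrange that $\|[e_n,a_j]\|\le2^{-n}$ for $j\le n$. Then ${\rm ad}(e_n)\to0$ pointwise. On the other hand $\|e_n+P\|\to1$, because $Q\not\subset P$. By (1), the sequence ${\rm ad}(e_n)$ does not converge in norm.

Put $X_n={\rm ad}(e_{n+1}-e_n)$. The differences $e_{n+1}-e_n$ are positive, with partial sums at most $1$. So for $\lambda\in\ell^\infty$ the partial sums of $\sum\lambda_nX_n$ have norm at most $4\|\lambda\|$. They converge on each $a_j$, hence pointwise on $A$. This defines a bounded operator $\ell^\infty\to\mathfrak g$.

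A bounded operator from $\ell^\infty$ to a separable Banach space sends the unit vectors to an unconditionally summable sequence [6, Section VI.1]. So for each $N\subset\mathbb N$ the formula
$$\varphi_N(\alpha)=\sum_{n\in N}\alpha(X_n)$$
defines an element of $\mathfrak g^{**}$, of norm at most $2$.

If all $\varphi_N$ belonged to $\mathfrak g$, every subseries of $\sum X_n$ would converge weakly in $\mathfrak g$. By the Orlicz–Pettis theorem the series would converge in norm. Then ${\rm ad}(e_n)$ would converge in norm, a contradiction. ∎

**7.5. Remark.** The approximation property was used only to show that $\tau=0$ in 7.3. We do not know whether it can be removed from 7.1.(2).
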